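\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\Large\bf A short proof of the twisted Zhu correspondence\\[2pt]
for vertex operator superalgebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $V$ be a vertex operator superalgebra and $g$ an automorphism of finite
order. Dong and Zhao proved that $A_g(V)$ is an associative algebra whose
simple modules correspond to the simple admissible $g$-twisted $V$-modules,
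and that it is finite dimensional and semisimple if $V$ is $g$-rational. This
paper gives a shorter proof. One twisted module is built from the vector space
$V/O_g(V)$ by re-expanding products of vertex operators of $V$ at another
point. Both the associativity of $A_g(V)$ and the existence of generalized
Verma modules are read off from this module.
\end{abstract}

\section{Introduction}

Twisted modules are the algebraic form of the twisted sectors of orbifold
conformal field theory (cf.\ \cite{FLM}). The usual tool for classifying them
is an associative algebra. Zhu \cite{Z} introduced it for untwisted modules of
a vertex operator algebra. It was carried over to superalgebras in \cite{KW},
to twisted modules in \cite{DLM}, and to both at once by Dong and Zhao
\cite{DZ}.

The main theorem of \cite{DZ} has four parts. A quotient $A_g(V)=V/O_g(V)$ is
an associative algebra, which acts on the lowest weight vectors of every weak
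$g$-twisted module. Every $A_g(V)$-module is the degree zero part of a
universal admissible $g$-twisted module. The simple objects of the two
categories are in bijection. If $V$ is $g$-rational, then $A_g(V)$ is finite
dimensional and semisimple, the categories are equivalent, the simple modules
are ordinary and finite in number, and $V$ is $g^{-1}$-rational. We prove all
of this in Theorems \ref{talg} and \ref{tverma}--\ref{trat}, under the same
hypotheses and without using any result of \cite{DZ} or \cite{DLM}.

The proof in \cite{DZ} follows \cite{DLM}, as does the recent modular version
\cite{JMW}. Two residue computations show that $O_g(V)$ is an ideal and that
the quotient is associative. An $A_g(V)$-module $U$ is then induced to a Lie
superalgebra of modes. A third computation spreads the associativity of vertex
operators from $U$ to the whole module, and an argument with dual modules shows
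that $U$ survives. Shorter routes to single steps are known. Van Ekeren and
Heluani \cite{EH} prove associativity of Zhu's algebra with elliptic functions.
Li \cite{L2} takes the algebra as known and obtains the modules from his theory
of regular representations, whose twisted version is developed in \cite{LS}.

We construct a module first and obtain the algebra afterwards. By locality, the
series $Y(a^1,z_1)\cdots Y(a^n,z_n)\1$ becomes a polynomial modulo $O_g(V)$
once it is multiplied by powers of the $1+z_i$ and the $z_i-z_j$. So it is the
expansion at $x_i=1$ of a function of the variables $x_i=1+z_i$. The expansion
of the same function at $x_i=0$ defines a twisted module $X$. The axioms of $X$
are inherited from $V$, because they can be written as identities that do not
depend on the point of expansion. The kernel of the zero mode action on the
lowest weight vectors of $X$ is exactly $O_g(V)$, so $A_g(V)$ is an algebra of
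operators. Moreover $X(0)\cong A_g(V)$, so every $A_g(V)$-module is the degree
zero part of a quotient of a sum of copies of $X$. The three computations, the
Lie superalgebra and the dual module argument are thus replaced by Proposition
\ref{ppoly} and Theorem \ref{tX}.

The ingredients have precedents. Zhu \cite{Z} recovered a module from
correlation functions, which he defined by a recursion starting from an
$A(V)$-module. Neitzke \cite{N} showed, by an induction on operator product
expansions, that a functional on $V/O(V)$ determines rational correlation
functions. Nagatomo and Tsuchiya \cite{NT} used such functions to identify
$A(V)$ with the algebra of zero modes, an identification proposed in \cite{FZ}
(see also \cite{BN}). Re-expansion at a second point is the mechanism of
\cite{L2,LS}. Most recently, H.~Huang \cite{H} used the vanishing of circle
products to construct rational functions in many variables, for higher level
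Zhu algebras in positive characteristic. These are the works closest to
Section 4, and we claim no priority for the rationality in Proposition
\ref{ppoly}, whose proof adapts the usual locality argument (cf.\ \cite{FHL}).
Our contribution is to apply it before any algebra structure is known, and to
derive the whole twisted theory from it.

Section 2 recalls twisted modules and a convenient form of the Jacobi identity.
Section 3 treats the space $A_g(V)$ and lowest weight vectors. The module $X$
is constructed in Section 4, and the algebra structure follows in Section 5.
Section 6 contains the correspondence and the $g$-rational case. Section 7
illustrates the construction with a free fermion.

\section{Vertex operator superalgebras and twisted modules}

Let $V=\bigoplus_{n\in\frac12\Z}V_n$ be a vertex operator superalgebra over
$\C$, with vacuum $\1$ and conformal vector $\omega$. The $V_n$ are finite
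dimensional and vanish for $n\ll0$. A vector $a\in V_n$ has weight $\wt a=n$
and parity $\tilde a\in\{0,1\}$, where $\tilde a\equiv 2n \pmod 2$. Let
$\sigma$ be the parity automorphism. Fix an automorphism $g$ of finite order
$T_0$, let $T$ be the order of $g\sigma$, and put
\[
V^r=\{a\mid ga=e^{2\pi ir/T_0}a\},\qquad
V^{r*}=\{a\mid g\sigma a=e^{2\pi ir/T}a\}.
\]
We call $a\in V$ \emph{homogeneous} if it is an eigenvector of both $L(0)$ and
$g$. Formulas written for homogeneous vectors are extended linearly. If such an
$a$ lies in $V^r\cap V^{s*}$, then
$\frac r{T_0}\equiv\wt a+\frac sT\pmod\Z$. Binomials are expanded in
nonnegative powers of the second summand, and $\delta(z)=\sum_{n\in\Z}z^n$.

\begin{de}
A \emph{weak $g$-twisted $V$-module} is a vector space $M$ with series
$Y_M(a,x)=\sum_{n\in r/T_0+\Z}a_nx^{-n-1}$ of operators, depending linearly on
$a\in V^r$, such that $a_nw=0$ for $w\in M$ and $n\gg0$ (truncation),
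$Y_M(\1,x)=\mathrm{id}$, and for homogeneous $a\in V^r$ and $b$,
\begin{multline}\label{jac}
z^{-1}\delta\Bigl(\frac{x-y}{z}\Bigr)Y_M(a,x)Y_M(b,y)
-(-1)^{\tilde a\tilde b}z^{-1}\delta\Bigl(\frac{y-x}{-z}\Bigr)Y_M(b,y)Y_M(a,x)\\
=\sum_{m\in r/T_0+\Z}x^{-m-1}(y+z)^m\,Y_M(Y(a,z)b,y).
\end{multline}
\end{de}

The sum over $m$ is the usual factor
$y^{-1}(\frac{x-z}{y})^{-r/T_0}\delta(\frac{x-z}{y})$. We set $a_n=0$ for
$n\notin r/T_0+\Z$. In components, (\ref{jac}) says that for $l\in\Z$,
$m\in r/T_0+\Z$ and all $n$,
\begin{multline}\label{bor}
\sum_{i\ge0}(-1)^i\binom li
\bigl(a_{m+l-i}b_{n+i}-(-1)^{l+\tilde a\tilde b}b_{n+l-i}a_{m+i}\bigr)\\
=\sum_{i\ge0}\binom mi(a_{l+i}b)_{m+n-i}.
\end{multline}

The following reformulation is known (cf.\ \cite{L1,B}). Its advantage is that
it involves neither $g$ nor a choice of expansion.

\begin{lem}\label{lcrit}
Let $Y_M$ be a family of series as above which satisfies truncation. Let $a,b$
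be homogeneous, and let $N\ge0$ be such that $a_nb=0$ for $n\ge N$. Put
$H(x,y)=(x-y)^NY_M(a,x)Y_M(b,y)$. Then (\ref{jac}) holds for $a,b$ if and only
if
\begin{gather}
H(x,y)=(-1)^{\tilde a\tilde b}(x-y)^NY_M(b,y)Y_M(a,x),\label{loc}\\
\frac1{k!}\,\partial_x^kH(x,y)\big|_{x=y}=Y_M(a_{N-1-k}b,y)\qquad(k\ge0).
\label{tay}
\end{gather}
\end{lem}

\begin{proof}
Applying $\Res_zz^N$ to (\ref{jac}) gives (\ref{loc}), so we may assume
(\ref{loc}). The exponents of both variables in $H(x,y)w$ are then bounded
below, and (\ref{tay}) is the Taylor expansion of
$H(y+z,y)=z^NY_M(Y(a,z)b,y)$. By the three term identity for $\delta$, the left
side of (\ref{jac}) multiplied by $z^N$ is
$\sum_{j\in\Z}x^{-j-1}(y+z)^jH(x,y)$. For $m\in r/T_0+\Z$, the coefficient of
$x^{-m-1}$ in this series is $(y+z)^mH(y+z,y)$. The corresponding coefficient
on the right is $(y+z)^mz^NY_M(Y(a,z)b,y)$. Now cancel $(y+z)^m$.
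\end{proof}

Taking $b=\1$ in (\ref{tay}) gives $Y_M(L(-1)a,x)=\partial_xY_M(a,x)$. With
(\ref{bor}) for $l=0$ it follows that
\begin{equation}\label{L0}
[L(0),a_n]=(\wt a-n-1)a_n .
\end{equation}

Let $\F$ be the tensor algebra on
$\bigoplus_{r=0}^{T_0-1}V^r\otimes t^{r/T_0}\C[t,t^{-1}]$. Write $a(n)$ for
$a\otimes t^n$, with $a(n)=0$ outside the allowed coset, and put
$Y_\F(a,x)=\sum_na(n)x^{-n-1}$. The rule $\deg a(n)=\wt a-n-1$ defines a
grading $\F=\bigoplus_{d\in\frac1T\Z}\F_d$. Every weak module is an
$\F$-module, on which $a(n)$ acts as $a_n$. We write $o(a)$ for the mode of $a$
of degree zero, in $\F$ or on a module. It vanishes if $a\in V^{r*}$ with
$0<r<T$.

\begin{de}
A weak $g$-twisted module is \emph{admissible} if it carries a grading
$M=\bigoplus_{d\in\frac1T\Z_{\ge0}}M(d)$ with $\F_kM(d)\subset M(d+k)$. It is
\emph{ordinary} if it is a direct sum of finite dimensional
$L(0)$-eigenspaces $M_\lambda$, and for each $\lambda$ we have
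$M_{\lambda+n/T}=0$ for integers $n\ll0$.
\end{de}

An ordinary module is admissible by (\ref{L0}): grade each sum
$\bigoplus_nM_{\lambda+n/T}$ starting from its lowest weight. As in \cite{DZ},
modules need not be $\Z_2$-graded, and morphisms need not preserve degrees. A
nonzero admissible module is \emph{simple} if it has no nonzero proper graded
submodule. We say that $V$ is \emph{$g$-rational} if every admissible
$g$-twisted module is \emph{completely reducible}, that is, a direct sum of
simple ones.

The rest of this section is needed only for Theorem \ref{trat}(d). Put
\[
\theta(x)a=(-1)^{\lceil\wt a\rceil}x^{-2\wt a}e^{xL(1)}a,\qquad
Y^\circ(a,x)=Y_M(\theta(x)a,x^{-1}).
\]
For admissible $M$, let $M'=\bigoplus_dM(d)^*$, and let $Y_{M'}(a,x)$ be the
transpose of $Y^\circ(a,x)$. This is the contragredient module of \cite{FHL},
with a sign suited to superalgebras (cf.\ \cite{KMP}).

\begin{lem}\label{ldual}
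$M'$ is an admissible $g^{-1}$-twisted module, and the canonical embedding
$M\to M''$ is a morphism.
\end{lem}

\begin{proof}
Comparison of exponents shows that the modes of $a\in V^r$ on $M'$ are indexed
by $-r/T_0+\Z$ and have the required degrees. This gives truncation, and
$\theta(x)\1=\1$ gives the vacuum axiom. We use the following formula on $V$
\cite[Section 5.2]{FHL}:
\[
e^{yL(1)}Y(c,u)e^{-yL(1)}
=Y\Bigl(e^{y(1-yu)L(1)}(1-yu)^{-2L(0)}c,\frac{u}{1-yu}\Bigr).
\]
It is the integrated form of $[L(1),Y(c,u)]=Y((L(1)+2uL(0)+u^2L(-1))c,u)$, so
it holds for either parity. Take $u=-z/y^2$ and note that
$\lceil\wt a_nb\rceil=\lceil\wt a\rceil+\lceil\wt b\rceil-\tilde a\tilde b-n-1$.
With $\zeta=(y+z)^{-1}-y^{-1}$ we get
\[
\theta(y)Y(a,z)b=(-1)^{\tilde a\tilde b}\,Y(\theta(y+z)a,\zeta)\theta(y)b .
\]
Since $x-y=-xy(x^{-1}-y^{-1})$, equation (\ref{loc}) for $M$ gives, for large
$N$,
\[
(x-y)^NY^\circ(b,y)Y^\circ(a,x)
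=(-1)^{\tilde a\tilde b}(x-y)^NY^\circ(a,x)Y^\circ(b,y).
\]
By (\ref{tay}) for $M$, the substitution $x=y+z$ turns the right side into
\[
(-1)^{\tilde a\tilde b}z^NY_M\bigl(Y(\theta(y+z)a,\zeta)\theta(y)b,y^{-1}\bigr)
=z^NY^\circ(Y(a,z)b,y).
\]
The transposes of these two statements are (\ref{loc}) and (\ref{tay}) for
$M'$. The last assertion follows from $\theta(x^{-1})\theta(x)=1$.
\end{proof}

\section{The space $A_g(V)$ and lowest weight vectors}

Let $a\in V^{r*}$ be homogeneous, with $0\le r<T$. Put $\delta_a=1$ if $r=0$
and $\delta_a=0$ otherwise, and let
\[
e(a)=\wt a-1+\delta_a+\frac rT .
\]
This is the smallest index in the coset of $a$ whose mode has negative degree.
Following \cite{DZ}, define
\[
a\circ_gb=\Res_z\frac{(1+z)^{e(a)}}{z^{1+\delta_a}}Y(a,z)b,\qquad
a*_gb=\delta_a\Res_z\frac{(1+z)^{\wt a}}{z}Y(a,z)b .
\]
Let $O_g(V)$ be the span of all $a\circ_gb$, let $A=A_g(V)=V/O_g(V)$, and write
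$[v]$ for the class of $v$. Until Section 5, $A$ is only a vector space. The
one property of $O_g(V)$ that we need is a version of \cite[Lemma 2.1.2]{Z}.

\begin{lem}\label{lO}
The series $(1+z)^{e(a)}[Y(a,z)b]$ contains only powers $z^j$ with
$j<\delta_a$.
\end{lem}

\begin{proof}
Fix $b$ and write the series as $f_a(z)=\sum_jc_j(a)z^j$. By definition
$c_{\delta_a}(a)=0$ for all $a$. Replacing $a$ by $L(-1)a$ keeps $\delta_a$ and
raises $e(a)$ by one, so $f_{L(-1)a}=(1+z)f_a'-e(a)f_a$. Hence
\[
(j+1)c_{j+1}(a)=c_j(L(-1)a)+(e(a)-j)c_j(a),
\]
and the claim follows by induction on $j\ge\delta_a$.
\end{proof}

For a weak $g$-twisted module $M$, the space of \emph{lowest weight vectors} is
\[
\Omega(M)=\{w\in M\mid a_nw=0\text{ for all homogeneous $a$ and all }n\ge e(a)\}.
\]
Thus all modes of negative degree kill $\Omega(M)$, including those of degree
between $-1$ and $0$. This is how the definition in \cite{DZ} is used there.
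If $M$ is admissible, then $\Omega(M)$ is graded and contains $M(0)$. The next
lemma is standard (cf.\ \cite{Z,DM}), and all of it comes from one formula.

\begin{lem}\label{lOm}
Let $w\in\Omega(M)$.

(i) $\F_dw$ is spanned by the vectors $v_nw$ with $\deg v(n)=d$. In particular,
$\F_dw=0$ for $d<0$, and $\F_0w=o(V)w\subset\Omega(M)$.

(ii) $o(a\circ_gb)w=0$ and $o(a*_gb)w=o(a)o(b)w$.
\end{lem}

\begin{proof}
Apply (\ref{bor}) to $w$, with $m=e=e(a)$:
\begin{equation}\label{low}
\sum_{i\ge0}(-1)^i\binom li a_{e+l-i}b_{n+i}w
=\sum_{i\ge0}\binom ei(a_{l+i}b)_{e+n-i}w .
\end{equation}
All terms have the same degree, and $b_nw=0$ for $n\gg0$. By descending
induction on $n$, each $a_{e+l}b_nw$ is a combination of single modes of that
degree applied to $w$. Induction on the length of a word gives the first
assertion of (i). Hence $\F_dw=0$ for $d<0$, and this implies
$\F_0w\subset\Omega(M)$.

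For (ii), choose $n$ so that the degree in (\ref{low}) is zero. If
$l=-1-\delta_a$, the right side is $o(a\circ_gb)w$. The left side vanishes,
because $a_{e+l}$ has positive degree and so every $b_{n+i}$ has negative
degree. If $\delta_a=1$ and $l=-1$, the right side is $o(a*_gb)w$, and only
$o(a)o(b)w$ survives on the left. If $\delta_a=0$, then $a*_gb=0$ and $o(a)=0$.
\end{proof}

\section{The twisted module $X$}

Let $R_n=\C[x_i^{\pm1/T_0},(x_i-x_j)^{-1}\mid 1\le i,j\le n,\ i\ne j]$. We use
two homomorphisms from $R_n$ to fields of iterated Laurent series. The map
$\iota_0$ keeps the powers $x_i^\alpha$, and expands $(x_i-x_j)^{-1}$ for $i<j$
in nonnegative powers of $x_j$. The map $\iota_1$ substitutes $x_i=1+z_i$,
expands $(1+z_i)^\alpha$ by the binomial series, and expands $(z_i-z_j)^{-1}$
for $i<j$ in nonnegative powers of $z_j$. A Laurent polynomial in the
$x_i^{1/T_0}$ is determined by its Taylor series at $(1,\dots,1)$, so $\iota_1$
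is injective. Both maps extend to $A\otimes R_n$, and $\iota_1$ remains
injective.

Let $N(a,b)$ be the least integer $N\ge0$ with $a_nb=b_na=0$ for all $n\ge N$.

\begin{prop}\label{ppoly}
For homogeneous $a^1,\dots,a^n$ there is a unique
$\Phi(a^1,\dots,a^n)\in A\otimes R_n$ with
\[
\iota_1\Phi(a^1,\dots,a^n)=[Y(a^1,z_1)\cdots Y(a^n,z_n)\1].
\]
It has the form
\begin{equation}\label{form}
\Phi(a^1,\dots,a^n)=
\frac{P(x_1,\dots,x_n)}{\prod_ix_i^{e(a^i)}\prod_{i<j}(x_i-x_j)^{N(a^i,a^j)}},
\qquad P\in A[x_1,\dots,x_n].
\end{equation}
For $n=1$ we have $\Phi(a)=[a]x^{-\wt a}$, and $[a]=0$ if $\delta_a=0$.
\end{prop}

\begin{proof}
By locality in $V$, the vertex operators in
\[
Q=\prod_{i<j}(z_i-z_j)^{N(a^i,a^j)}\,Y(a^1,z_1)\cdots Y(a^n,z_n)\1
\]
may be permuted at the cost of a sign. Placing $Y(a^i,z_i)$ last shows that $Q$
contains no negative power of $z_i$. Placing it first shows, by Lemma \ref{lO},
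that the exponents of $z_i$ in $(1+z_i)^{e(a^i)}[Q]$ are less than
$\delta_{a^i}+\sum_{j\ne i}N(a^i,a^j)$. So $P=\prod_i(1+z_i)^{e(a^i)}[Q]$ is a
power series of bounded degree in every variable, that is, a polynomial.
Division in the $\C((z_1))\cdots((z_n))$-vector space $A((z_1))\cdots((z_n))$
gives (\ref{form}). Uniqueness is the injectivity of $\iota_1$. If $n=1$, then
$P$ has constant term $[a]$ and degree less than $\delta_a$ in $z_1$, which
gives the last assertion.
\end{proof}

By uniqueness $\Phi$ is multilinear, and by (\ref{form}) the exponents of $x_i$
in $\iota_0\Phi$ lie in $-e(a^i)+\Z$. As $\F$ is a tensor algebra, we may
therefore define a linear map $\varphi:\F\to A$ by $\varphi(1)=[\1]$ and
\[
\varphi\bigl(Y_\F(a^1,x_1)\cdots Y_\F(a^n,x_n)\bigr)=\iota_0\Phi(a^1,\dots,a^n).
\]
The case $n=1$ reads
\begin{equation}\label{one}
\varphi(o(a))=[a],\qquad \varphi(a(m))=0\ \text{ if }\deg a(m)\ne0 .
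\end{equation}
Consider the left ideal $K=\{p\in\F\mid\varphi(\F p)=0\}$, and put
\[
X=\F/K,\qquad w_0=1+K .
\]
The map $\varphi$ descends to $X$, and $w\in X$ is zero if and only if
$\varphi(\F w)=0$.

\begin{thm}\label{tX}
$X$ is an admissible $g$-twisted $V$-module with $X(d)=\F_dw_0$, and
$\varphi(o(v)w_0)=[v]$ for all $v\in V$.
\end{thm}

\begin{proof}
\emph{Truncation.} Consider $\iota_0\Phi(c^1,\dots,c^p,a,b^1,\dots,b^q)$ in the
variables $u_1,\dots,u_p,x,y_1,\dots,y_q$. The factors of (\ref{form}) that
involve some $u_i$ contribute only nonnegative powers of $x$ and the $y_j$. So
every monomial has total degree at least $-D$ in $x,y_1,\dots,y_q$, where
\[
D=e(a)+\sum_j\bigl(e(b^j)+N(a,b^j)\bigr)+\sum_{j<k}N(b^j,b^k).
\]
Since $D$ does not depend on the $c^i$, we have
$a(m)b^1(n_1)\cdots b^q(n_q)w_0=0$ as soon as $m+1+\sum_j(n_j+1)>D$. For $q=0$
this says that $a(m)w_0=0$ for $m\ge e(a)$.

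\emph{Vacuum axiom and Jacobi identity.} An identity between vertex operators
holds on $X$ if it holds after being inserted between two arbitrary products of
vertex operators and evaluated by $\varphi$. Fix two such products and indicate
their arguments by dots. Attach the variable $x$ to $a$, and the variable $y$
to $b$ and to the $a_jb$. Put $N=N(a,b)$ and
$\Psi=(x-y)^N\Phi(\dots,a,b,\dots)$. Consider the equations
\begin{equation}\label{three}
\begin{aligned}
\Phi(\dots,\1,\dots)&=\Phi(\dots,\dots),\\
\Psi&=(-1)^{\tilde a\tilde b}(x-y)^N\Phi(\dots,b,a,\dots),\\
\tfrac1{k!}\,\partial_x^k\Psi\big|_{x=y}&=\Phi(\dots,a_{N-1-k}b,\dots).
\end{aligned}
\end{equation}
By (\ref{form}), neither side of the second equation has a pole along $x=y$.
On functions without such a pole, $\iota_0$ and $\iota_1$ do not depend on the
order of the adjacent variables $x,y$, and they commute with $\partial_x$ and
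with the substitution $x=y$. Indeed, once the exponents of the other variables
are fixed, the exponents of these two are bounded below. So the substitution is
defined and multiplicative, and it suffices to check the assertion on the ring
generators $x^\alpha$, $y^\alpha$, $(u-x)^{-1}$, $(u-y)^{-1}$, where $u$ is
another variable. There it is clear.

Consequently $\iota_1$ turns (\ref{three}) into the vacuum axiom, (\ref{loc})
and (\ref{tay}) for $V$ itself, inserted between the dots and reduced modulo
$O_g(V)$. These hold by Lemma \ref{lcrit}. Since $\iota_1$ is injective,
(\ref{three}) holds. In the same way $\iota_0$ turns (\ref{three}) into the
same three identities for $X$, inserted between the dots and evaluated by
$\varphi$. By Lemma \ref{lcrit}, $X$ is a weak $g$-twisted module. We saw above
that $w_0\in\Omega(X)$.

\emph{Grading.} Lemma \ref{lOm}(i) and (\ref{one}) give $\varphi(\F_d)=0$ for
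$d\ne0$. Hence $K$ is graded and $X=\bigoplus_d\F_dw_0$. The summands with
$d<0$ vanish by Lemma \ref{lOm}(i). The last assertion is (\ref{one}).
\end{proof}

\section{The associative algebra $A_g(V)$ and the functor $\Omega$}

The algebra structure now requires no computation.

\begin{thm}\label{talg}
(i) The product $*_g$ makes $A_g(V)$ an associative algebra, with unit $[\1]$
and with $[\omega]$ in its center.

(ii) For every weak $g$-twisted module $M$, the map $[v]\mapsto o(v)$ makes
$\Omega(M)$ an $A_g(V)$-module, and $\Omega$ is a functor.

(iii) $X(0)$ is isomorphic to the left regular $A_g(V)$-module.
\end{thm}

\begin{proof}
By Lemma \ref{lOm}, the linear map $o:V\to\End\Omega(X)$ takes $*_g$ to
composition and kills $O_g(V)$. Conversely, if $o(v)=0$ on $\Omega(X)$, then
$[v]=\varphi(o(v)w_0)=0$. So $O_g(V)$ is the kernel of a multiplicative map. It
is therefore a two-sided ideal, and $A$ is a subalgebra of $\End\Omega(X)$.
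Here $o(\1)$ is the identity, and $o(\omega)=L(0)$ commutes with every $o(v)$
by (\ref{L0}). This proves (i). Part (ii) is Lemma \ref{lOm}, together with the
fact that morphisms commute with modes. Finally, $[v]\mapsto o(v)w_0$ is an
$A$-linear map onto $X(0)=\F_0w_0$, and $\varphi$ is a left inverse of it.
\end{proof}

\section{Generalized Verma modules and the functor $L$}

All $A$-modules are unital left modules.

\begin{thm}\label{tverma}
For every $A_g(V)$-module $U$ there is an admissible $g$-twisted module
$\bar M(U)$, generated by $\bar M(U)(0)=U$, with the following property. If $M$
is a weak $g$-twisted module, every $A_g(V)$-morphism $\psi:U\to\Omega(M)$
extends to a unique morphism $\bar M(U)\to M$.
\end{thm}

\begin{proof}
Grade $\F\otimes U$ by giving $U$ degree zero, and divide by the submodule
generated by the elements of negative degree. In the quotient truncation holds,
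so (\ref{bor}) involves only finite sums on each vector. Divide further by the
submodule generated by the relations (\ref{bor}), the vacuum axiom, and
$o(v)\otimes u=1\otimes[v]u$. These relations are homogeneous, so the result
$\bar M(U)$ is admissible. By Lemma \ref{lOm}(i), its degree zero part is the
image of $U$. By the same lemma, $p\otimes u\mapsto p\,\psi(u)$ kills the
elements of negative degree. It also respects the other relations, which gives
the universal property.

To see that $U\to\bar M(U)$ is injective, it now suffices to embed $U$ in some
$\Omega(M)$. Write $U=A^{\oplus I}/B$. By Theorem \ref{talg}(iii),
$X^{\oplus I}$ has degree zero part $A^{\oplus I}$. Its graded submodule $\F B$
has degree zero part $o(V)B=B$. Hence $M=X^{\oplus I}/\F B$ has $M(0)=U$.
\end{proof}

\begin{thm}\label{tL}
$\bar M(U)$ has a largest graded submodule $J$ with $J\cap U=0$. The admissible
module $L(U)=\bar M(U)/J$ satisfies $\Omega(L(U))=L(U)(0)=U$. Moreover $L$ is a
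fully faithful functor which preserves direct sums, and $\Omega\circ L$ is
naturally isomorphic to the identity.
\end{thm}

\begin{proof}
The space $J=\bigoplus_d\{w\in\bar M(U)(d)\mid\F_{-d}w=0\}$ is a graded
submodule with $J\cap U=0$, and it contains every other one. In $L(U)$, a
vector of degree $d$ killed by $\F_{-d}$ is zero. So Lemma \ref{lOm}(i) gives
$\Omega(L(U))=U$. An $A$-morphism $U_1\to U_2$ extends to a degree preserving
morphism $\bar M(U_1)\to\bar M(U_2)$. This maps $J$ into $J$, so it induces a
morphism $L(U_1)\to L(U_2)$. Conversely, any morphism $L(U_1)\to L(U_2)$
restricts to an $A$-morphism of the spaces $\Omega$, and is determined by this
restriction because $U_1$ generates. Both $\bar M$ and $J$ commute with direct
sums.
\end{proof}

\begin{rem}
In \cite{DZ}, $L(U)$ is defined as the quotient of an induced module $M(U)$,
over the Lie superalgebra of modes, by its largest graded submodule meeting $U$
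trivially. Our $\bar M(U)$ is a graded quotient of $M(U)$ with the same degree
zero part, so the two definitions agree.
\end{rem}

\begin{thm}\label{tbij}
If $U$ is a simple $A_g(V)$-module, then $L(U)$ is simple. If $M$ is a simple
admissible $g$-twisted module, graded so that $M(0)\ne0$, then $\Omega(M)=M(0)$
is simple and $M\cong L(M(0))$. Hence $L$ and $\Omega$ are mutually inverse
equivalences between the completely reducible objects of the two categories,
and they induce inverse bijections on isomorphism classes of simple objects.
\end{thm}

\begin{proof}
A nonzero graded submodule of $L(U)$ meets $U$ nontrivially. If $U$ is simple,
it therefore contains $U$ and equals $L(U)$. Now let $M$ be simple and let
$B\subset M(0)$ be a nonzero $A$-submodule. Then $\F B=M$, so
$M(0)=\F_0B=B$. Thus $M(0)$ is simple and $\bar M(M(0))\to M$ is onto. The
kernel is graded and meets $M(0)$ trivially, so it lies in $J$. The image of
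$J$ is a proper graded submodule, so it is zero. Hence $M\cong L(M(0))$. The
rest follows from Theorem \ref{tL}.
\end{proof}

In particular, a completely reducible $M$ is isomorphic to $L(\Omega(M))$ and
is generated by $\Omega(M)$. Splitting each $\Omega(M)\cap M(d)$ into simple
$A$-modules $U_i$ gives a decomposition $M=\bigoplus_i\F U_i$ into simple
\emph{graded} submodules.

\begin{thm}\label{trat}
Let $V$ be $g$-rational.

(a) $A_g(V)$ is a finite dimensional semisimple algebra (possibly zero).

(b) There are finitely many simple admissible $g$-twisted modules up to
isomorphism.

(c) Each of them is ordinary.

(d) $V$ is $g^{-1}$-rational.

(e) $L$ and $\Omega$ are mutually inverse equivalences between $A_g(V)$-modules
and admissible $g$-twisted modules.

(f) They restrict to equivalences between finite dimensional $A_g(V)$-modules
and ordinary $g$-twisted modules.
\end{thm}

\begin{proof}
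Every $A$-module $U=\Omega(L(U))$ is completely reducible by Theorem
\ref{tbij}. By the Wedderburn--Artin theorem, $A$ is a finite product of matrix
algebras over division algebras $D$. Each $D$ has at most countable dimension,
as $V$ does. An element $\xi\in D\setminus\C$ would be transcendental, and the
$(\xi-\lambda)^{-1}$ with $\lambda\in\C$ would be uncountably many independent
vectors. So $D=\C$. This proves (a), and (b) and (e) follow from Theorem
\ref{tbij}.

(c) Let $S=L(U)$ with $U$ simple, hence finite dimensional. The central element
$[\omega]$ acts on $U$ as a scalar $h$, so $L(0)=h+d$ on $S(d)$ by (\ref{L0}).
It remains to show that $\dim S(d)<\infty$. Let $S(d)^{\mathbb N}$ be the space
of all sequences in $S(d)$. With the termwise action,
$\hat S=\bigoplus_dS(d)^{\mathbb N}$ is admissible and
$\Omega(\hat S)=U^{\mathbb N}$. Being completely reducible, $\hat S$ is
generated by $U^{\mathbb N}$. So for any sequence in $S(d)$ there are
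$p_1,\dots,p_k\in\F_d$ such that all its terms lie in the finite dimensional
space $p_1U+\dots+p_kU$. Hence $S(d)$ contains no infinite independent
sequence.

(f) If $\dim U<\infty$, then $L(U)$ is a finite sum of ordinary modules. If $M$
is ordinary, then by (a) the operator $L(0)$ has finitely many eigenvalues on
$\Omega(M)$, so $\dim\Omega(M)<\infty$.

(d) Let $S_1,\dots,S_k$ be the simple $g$-twisted modules, and let $[d]$ denote
raising degrees by $d\ge0$. If $M$ is an admissible $g^{-1}$-twisted module,
then $M'$ is an admissible $g$-twisted module by Lemma \ref{ldual}. So
$M'=\bigoplus_{j,d}S_j[d]\otimes E_{j,d}$ for some vector spaces $E_{j,d}$.
Only finitely many pairs $(j,d)$ contribute to each degree, and the graded
pieces of $S_j$ are finite dimensional. Hence
$M''=\bigoplus_{j,d}S_j'[d]\otimes E_{j,d}^*$. Each $S_j'$ is simple, since the
annihilator of a graded submodule of $S_j'$ is a graded submodule of $S_j$.
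Thus $M''$ is completely reducible, and so is its graded submodule $M$.
\end{proof}

\section{An example}

Let $V$ be generated by one free fermion $\psi\in V_{1/2}$, so that
$Y(\psi,z)\psi=z^{-1}\1+2z\omega+O(z^2)$, and take $g=\sigma$. Then
$\delta_\psi=1$, $e(\psi)=\frac12$ and $N(\psi,\psi)=1$. By the proof of
Proposition \ref{ppoly}, the numerator $P(x,y)$ of $\Phi(\psi,\psi)$ is
symmetric and has degree at most one in each variable. By (\ref{tay}),
$P(x,x)=x[\1]$. These conditions force
\[
\Phi(\psi,\psi)=\frac{x+y}{2\sqrt{xy}\,(x-y)}\,[\1],
\]
the two point function of the Ramond sector. Its expansion at $x=1+z$, $y=1$ is
$(z^{-1}+z/8+\cdots)[\1]$, which gives $[\omega]=\frac1{16}[\1]$. Its expansion
under $\iota_0$ is $(xy)^{-1/2}\bigl(\frac12+\sum_{n\ge1}(y/x)^n\bigr)[\1]$,
which gives $[\psi]*_g[\psi]=\frac12[\1]$. So the two expansions of one
function yield the lowest weight and the Clifford relation.

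\begin{thebibliography}{KMP}

\bibitem[B]{B} B. Bakalov, Twisted logarithmic modules of vertex algebras,
\emph{Comm. Math. Phys.} \textbf{345} (2016), 355--383.

\bibitem[BN]{BN} D. Brungs and W. Nahm, The associative algebras of conformal
field theory, arXiv:hep-th/9811239.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Twisted representations of
vertex operator algebras, \emph{Math. Ann.} \textbf{310} (1998), 571--600.

\bibitem[DM]{DM} C. Dong and G. Mason, On quantum Galois theory,
\emph{Duke Math. J.} \textbf{86} (1997), 305--321.

\bibitem[DZ]{DZ} C. Dong and Z. Zhao, Twisted representations of vertex
operator superalgebras, arXiv:math/0411523.

\bibitem[EH]{EH} J. van Ekeren and R. Heluani, A short construction of the Zhu
algebra, arXiv:1804.00020.

\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic
approaches to vertex operator algebras and modules, \emph{Mem. Amer. Math.
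Soc.} \textbf{104} (1993), no.~494.

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, \emph{Vertex
Operator Algebras and the Monster}, Academic Press, 1988.

\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, Vertex operator algebras associated to
representations of affine and Virasoro algebras, \emph{Duke Math. J.}
\textbf{66} (1992), 123--168.

\bibitem[H]{H} H. Huang, On the structure of higher Zhu induced modules in
positive characteristic, arXiv:2610.09523.

\bibitem[JMW]{JMW} X. Jiao, Q. Mu and W. Wang, Twisted modules of
$\frac12\Z$-graded modular vertex superalgebras, arXiv:2603.15173.

\bibitem[KMP]{KMP} V. Kac, P. M\"oseneder Frajria and P. Papi, Invariant
Hermitian forms on vertex algebras, arXiv:2008.13178.

\bibitem[KW]{KW} V. Kac and W. Wang, Vertex operator superalgebras and their
representations, \emph{Contemp. Math.} \textbf{175} (1994), 161--191.

\bibitem[L1]{L1} H. Li, Local systems of twisted vertex operators, vertex
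operator superalgebras and twisted modules, arXiv:q-alg/9504022.

\bibitem[L2]{L2} H. Li, The regular representation, Zhu's $A(V)$-theory and
induced modules, arXiv:math/9909007.

\bibitem[LS]{LS} H. Li and J. Sun, Twisted regular representations of vertex
operator algebras, arXiv:2206.03455.

\bibitem[N]{N} A. Neitzke, Zhu's theorem and an algebraic characterization of
chiral blocks, arXiv:hep-th/0005144.

\bibitem[NT]{NT} K. Nagatomo and A. Tsuchiya, Conformal field theories
associated to regular chiral vertex operator algebras I: theories over the
projective line, arXiv:math/0206223.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator
algebras, \emph{J. Amer. Math. Soc.} \textbf{9} (1996), 237--302.

\end{thebibliography}
\end{document}
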